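\documentclass[a4paper,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathrm{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
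\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Restrictions of characters to Sylow $p$-subgroups for $p\ge7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $P$ be a Sylow $p$-subgroup of a finite group $G$ and let $\chi\in\Irr(G)$. Rossi and Sambale showed for $p$-solvable $G$ that $\chi_P$ is a sum of characters induced from subgroups of index $\chi(1)_p$ in $P$. They conjectured that for arbitrary $G$ it is an integral combination of such characters. We prove their conjecture for every finite group and every prime $p\ge7$. Wilde's conjecture for $p$-elements follows for these primes. For all primes, we extend their theorem, with non-negative coefficients, to groups whose composition factors have abelian Sylow $p$-subgroups.
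\end{abstract}

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$ and let $\chi\in\Irr(G)$. Two classical theorems describe $\chi_P$ in opposite situations. If $G=P$, then $\chi$ is induced from a subgroup of index $\chi(1)$. If $|P|$ divides $\chi(1)$, then $\chi_P$ is induced from the trivial subgroup, by Brauer and Nesbitt. Building on Giannelli--Navarro~\cite{GN}, Rossi and Sambale~\cite[Theorem~1]{RS} interpolated between these facts: for $p$-solvable $G$, the restriction $\chi_P$ is a sum of characters induced from subgroups of index $\chi(1)_p$ in $P$.

They found that this fails for $\operatorname{PSU}_5(2)$ and $p=2$, and conjectured that it holds for all finite groups once negative coefficients are admitted \cite[Conjecture~5]{RS}. They confirmed the conjecture for abelian, dihedral and quaternion $P$, for $\SL_2(q)$, $\PSL_2(q)$ and the Suzuki groups, and by computer for many small groups. We know of no further cases in the literature. Our main result settles the conjecture for all but three primes.

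\begin{Thm}\label{main}
Let $p\ge7$, let $G$ be any finite group with Sylow $p$-subgroup $P$, and let $\chi\in\Irr(G)$. Then $\chi_P=\sum_ia_i\lambda_i^P$, where $a_i\in\ZZ$ and the $\lambda_i$ are characters of subgroups $Q_i$ with $\Z(G)_p\le Q_i\le P$ and $|P:Q_i|=\chi(1)_p$.
\end{Thm}

The same reduction enlarges the class of groups for which no negative coefficients are needed. The next statement contains \cite[Theorem~1]{RS}.

\begin{Thm}\label{strong}
Let $p$ be any prime, and suppose that all composition factors of $G$ have abelian Sylow $p$-subgroups. Then the conclusion of Theorem~\ref{main} holds with all $a_i\ge0$.
\end{Thm}

As in \cite{RS}, one may pass to smaller $p$-subgroups.

\begin{Cor}\label{corsub}
Let $p\ge7$ and $\chi\in\Irr(G)$. If $R\le G$ is a $p$-subgroup with $|G:R|_p\le\chi(1)_p$, then $\chi_R$ is an integral combination of characters induced from subgroups $Q\le R$ with $|G:Q|_p=\chi(1)_p$.
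\end{Cor}

Wilde~\cite{Wilde} conjectured that the order of $x\in G$ divides $|G|/\chi(1)$ whenever $\chi(x)\ne0$. Malle, Navarro and Tiep~\cite{MNT} recently reduced this to nearly simple groups. For $p>5$ they verified the $p$-part of the resulting condition, except for certain extensions of $\SL_n(\eps q)$ with $p\mid\gcd(n,q-\eps)$. They consider arbitrary elements. For $p$-elements we obtain a result without exceptions.

\begin{Cor}\label{corwilde}
Let $p\ge7$ and $\chi\in\Irr(G)$. If $x\in G$ is a $p$-element with $\chi(x)\ne0$, then the order of $x\Z(G)$ divides $|G:\Z(G)|/\chi(1)$.
\end{Cor}

We do not decide the conjecture for $p\le5$. However, our reduction to quasisimple groups is valid for every prime, and so is our proof for the symmetric groups (Proposition~\ref{alt}).

Both theorems depend on the classification of finite simple groups, and several tools are borrowed. The reduction follows the pattern of \cite{RS,MNT}. The use of vertices in height zero goes back to Willems~\cite{Willems} and \cite{RS}. Expanding class functions in generalized Gelfand--Graev characters by means of duality is a method of Kawanaka, Geck and Digne--Lehrer--Michel \cite{Ka85,Geck,DLM}. Field automorphisms are treated by Digne's restriction of scalars~\cite{Digne}, and in type $A$ we select characters as Cabanes--Sp\"ath~\cite{CS} do.

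Section~2 derives the results above from a statement on quasisimple groups. That statement is proved in Sections~3 and~4.

\section{Proofs}

We use the notation of \cite{Isaacs,Navarro}. Let $v$ be the $p$-adic valuation, and let $d(\chi):=v(|G|/\chi(1))$ be the defect of $\chi\in\Irr(G)$. Put $\cR(G):=\Zp\Irr(G)$. We write $f\approx g$ if two class functions agree on all $p$-elements.

Let $N,Z\unlhd G$, where $Z$ is a $p$-group. Define $J_d(G;N,Z)$ to be the set of $f\in\cR(G)$ such that $f_P$ is a $\Zp$-combination of characters induced from subgroups $Q$ with $Z\le Q\le P$ and $|Q\cap N|\le p^d$.

\begin{Lem}\label{basic}
Let $J:=J_d(G;N,Z)$.
\begin{enumerate}[(a)]
\item $J$ is an ideal of $\cR(G)$. If $u,f\in\cR(G)$ satisfy $v(u(1))=0$ and $uf\approx g\in J$, then $f\in J$.
\item If $Z\le H\le G$, then induction maps $J_d(H;H\cap N,Z)$ into $J$.
\item If $f\in\cR(P)$ is constant on $G$-classes, then the class function of $G$ which extends $f$ and vanishes off the $p$-elements lies in $\cR(G)$.
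\item For a character $f\in J$, the coefficients in the definition can be taken in $\ZZ$.
\end{enumerate}
\end{Lem}
\begin{proof}
The ring $\cR(P)$ is local, and its units are the $u$ with $v(u(1))=0$. Together with $\lambda^Pg=(\lambda g_Q)^P$ this gives (a). Part (b) is the Mackey formula.

In (c) put $u:=(1_P^G)_P$. Then $(f/u)^G$ extends $f$. The characteristic function of the $p$-elements lies in $\cR(G)$ by Brauer's characterization of characters.

For (d), Artin's theorem gives $|P:Z|1_P=\sum\alpha_Q^P$, where $Q/Z$ is cyclic and the generalized character $\alpha_Q$ is supported on the generators of $Q/Z$. If $\alpha_Qf_Q\ne0$, then $|Q\cap N|\le p^d$. So $|P:Z|f_P$ is an integral combination of the required kind. The same holds for some $p'$-multiple of $f_P$, hence for $f_P$.
\end{proof}

By a \emph{triple} $(G,N,\chi)$ we mean that $N\unlhd G$, that $G/N$ is a $p$-group, and that $\chi\in\Irr(G)$ has irreducible restriction $\theta:=\chi_N$. Let $C:=P\cap\Z(\chi)$ consist of the elements of $P$ acting as scalars. The triple is \emph{good} if $\chi_P$ is a $\Zp$-combination of characters induced from subgroups $Q$ with
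\[C\le Q\le P\qquad\text{and}\qquad|P\cap N:Q\cap N|\ge\theta(1)_p.\]
It is \emph{strongly good} if $\chi_P$ is a sum of such characters. We call $\theta\in\Irr(N)$ (strongly) good if all triples with $\chi_N=\theta$ are.

In such an expression we may discard everything that does not lie over the linear constituent of $\chi_C$. What remains is an identity of projective characters of $P/C$. Hence both properties depend only on the images of $G$ and $N$ in $\PGL(V)$, where $V$ affords $\chi$. By the Mackey formula they pass to subgroups of $G$ containing $N$. So $\theta$ is good as soon as one good triple induces a Sylow $p$-subgroup of $\Out(N)_\theta$.

\begin{Lem}\label{height}
Characters of height zero are strongly good. In particular, all irreducible characters of a group with abelian Sylow $p$-subgroups are strongly good.
\end{Lem}
\begin{proof}
Let $(G,N,\chi)$ be a triple in which $\theta$ has height zero, and let $D$ be a defect group of the block of $\chi$. Then $D\cap N$ is a defect group of the block of $\theta$ (see \cite[Theorem~9.26]{Navarro}), so $|D\cap N|=p^{d(\theta)}$.

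Take a lattice affording $\chi$ over a complete discrete valuation ring with algebraically closed residue field. It is relatively $D$-projective. By the Mackey formula and Green's indecomposability theorem, each indecomposable summand of its restriction to $P$ is induced from some $Q=P\cap D^g$. An element acting as a scalar on a module induced from $Q$ lies in $Q$. Hence $C\le Q$.

The second claim follows from Kessar--Malle~\cite{KM}.
\end{proof}

\begin{Lem}\label{wreath}
If $(G,N,\chi)$ is (strongly) good, then so is $(G\wr C_p,N^p,T(\chi))$, where $T(\chi)$ is afforded by $V^{\otimes p}$.
\end{Lem}
\begin{proof}
For a character $\lambda$ of $Q\le P$, the character $T(\lambda^P)$ is induced from $Q\wr C_p$. For characters $\alpha,\beta$ of $P$, the difference $T(\alpha+\beta)-T(\alpha)-T(\beta)$ is induced from a sum of outer products of copies of $\alpha$ and $\beta$ on the base group. This proves the strong version.

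In general write $n\chi_P+\alpha=\beta$, where $p\nmid n$ and $\alpha,\beta$ are sums of admissible induced characters. The same formulas show that $T(n\chi_P)=T(n1_P)T(\chi_P)$ has the required form. Finally, $T(n1_P)$ has degree $n^p$ and is a unit.
\end{proof}

\begin{Prop}\label{reduction}
Let $p$ be any prime. Suppose that all irreducible characters of all quasisimple groups whose simple quotient is involved in $N$ are (strongly) good. Then every $\theta\in\Irr(N)$ is (strongly) good.
\end{Prop}
\begin{proof}
We use induction on $|N:\Z(\theta)|$. Let $(G,N,\chi)$ be a triple. We may assume that $\chi$ is faithful and non-linear. Then $Z:=\Z(N)\le\Z(G)$. Choose a chief factor $K/Z$ of $G$ inside $N$, and $\varphi\in\Irr(K)$ under $\theta$. We have $G=NG_\varphi$, and the Clifford correspondent of $\chi$ is irreducible on $N_\varphi$ with defect $d(\theta)$. By induction and the Mackey formula we may assume that $\varphi$ is $G$-invariant.

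\textbf{Case~1:} $K<N$.\\
Replace $G$ by a suitable finite central extension in which $K$ lifts, and $N$ by its preimage. Then $\chi=\hat\varphi\beta$, where $\hat\varphi$ extends $\varphi$ and $\beta\in\Irr(G/K)$. The group $C$ acts by scalars in both factors. By induction, $\beta_P$ is a combination of characters $\mu^P$, where $\mu$ belongs to a subgroup $R\ge(P\cap K)C$ with $|P\cap N:R\cap N|\ge\beta(1)_p$.

Induction also applies to $(RK,K,\hat\varphi_{RK})$. So $\hat\varphi_R$ is a combination of characters $\lambda^R$ induced from subgroups $Q\ge C$ with $|R\cap K:Q\cap K|\ge\varphi(1)_p$. Thus $\chi_P$ is a combination of the $(\lambda\mu_Q)^P$, and
\[|P\cap N:Q\cap N|\ge|P\cap N:R\cap N|\,|R\cap K:Q\cap K|\ge\theta(1)_p.\]

\textbf{Case~2:} $K=N$.\\
If $N/Z$ is a $p'$-group, then $\theta(1)_p=1$. If $N/Z$ is a $p$-group, then $\chi_{P\cap N}$ is irreducible. Here $\chi_P$ is induced from a linear character of some $Q\ge C$ with $Q(P\cap N)=P$, and we are done.

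Otherwise $N$ is the central product of $Z$ and components $N_1,\ldots,N_t$, which $G/N$ permutes transitively. Let $\theta_1\in\Irr(N_1)$ lie under $\theta$. Choose a triple $(H,N_1,\chi_1)$ over $\theta_1$ such that $H$ induces the same automorphisms of $N_1$ as $\mathrm N_G(N_1)$. We may identify $V$ with $V_1^{\otimes t}$ so that the image of $G$ in $\PGL(V)$ lies in that of $H\wr C_p\wr\cdots\wr C_p$, while $N$ and $N_1^t$ have the same image. Now apply Lemma~\ref{wreath}.

In the strong version, none of these steps introduces a negative coefficient.
\end{proof}

The remaining sections are devoted to the following result.

\begin{Thm}\label{qs}
For $p\ge7$, all irreducible characters of quasisimple groups are good.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{qs} and Proposition~\ref{reduction}, the triple $(G,G,\chi)$ is good. Lemma~\ref{basic}(d) provides integral coefficients. Each subgroup that occurs lies in one of index exactly $\chi(1)_p$, and induction is transitive.
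\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Every simple group involved in $G$ has abelian Sylow $p$-subgroups. By Proposition~\ref{reduction}, it suffices to treat triples $(G,N,\chi)$ where $\chi$ is faithful and $N$ is a quasisimple cover of such a group. By Lemma~\ref{height} we may assume that $p$ divides $|\Z(N)|$. The list of Schur multipliers \cite{Atlas} leaves two possibilities. Either $p=2$ and $N=\SL_2(q)$ with $q\equiv\pm3\pmod 8$, or $p=3$ and $N/\Z(N)$ is $A_6$, $A_7$, $M_{22}$, $O'N$ or $\PSL_3(\eps q)$ with $(q-\eps)_3=3$. In each case $P\cap N$ is extraspecial with center $\Z(N)_p$.

Except for $O'N$, we have $|P\cap N|=p^3$. Write $\chi_P$ as a sum of characters induced from linear characters of subgroups $Q\ge C$. These are faithful on $\Z(N)_p$, so $Q\cap N$ is abelian and has order at most $p^2$. This suffices if $d(\theta)\ge2$. Characters of defect at most $1$ have height zero.

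For $3.O'N$ we have $P=(P\cap N)C$ and $|P\cap N|=3^5$. Only one $\eta\in\Irr(P)$ lies over the constituent of $\chi_C$, and $\eta(1)=9$. Inducing from abelian subgroups containing $C$ shows that $3^j\eta$ is induced from index $3^{2+j}$ for $j=0,1,2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corsub}]
Choose $P\ge R$. By Theorem~\ref{main} and the Mackey formula, $\chi_R$ is an integral combination of characters induced from subgroups of order at most $p^{d(\chi)}\le|R|$. Enlarge them inside $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corwilde}]
A conjugate of $x$ lies in one of the subgroups $Q_i$ of Theorem~\ref{main}, and $|Q_i:\Z(G)_p|$ is the $p$-part of $|G:\Z(G)|/\chi(1)$.
\end{proof}

\section{Alternating and sporadic groups}

For the quasisimple groups $N$ of this section, neither $|\Z(N)|$ nor $|\Out(N)|$ is divisible by a prime $p\ge5$. So we only have to show that $\theta\in J_{d(\theta)}(N;N,1)$.

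Let $\Sigma$ be a direct product of symmetric groups. A \emph{$p$-Young subgroup} of $\Sigma$ is a Young subgroup $Y$ whose orbits have $p$-power length. Let $y_Y$ denote an element with the same orbits as $Y$.

\begin{Lem}\label{young}
Every $f\in\cR(\Sigma)$ satisfies $f\approx\sum_Ya_Y1_Y^\Sigma$ with $a_Y\in\Zp$, where $Y$ runs through the $p$-Young subgroups up to conjugacy. If $a_Y\ne0$, then $Y$ lies in a $p$-Young subgroup $Y'$ with $f(y_{Y'})\ne0$.
\end{Lem}
\begin{proof}
For the first claim we may take $\Sigma=S_n$ and use symmetric functions \cite[Chapter~I]{Macdonald}. Let $h_i$ be the complete symmetric functions and $\pi_i$ the power sums. For $i=lp^j$ with $p\nmid l$, consider the plethysm $b_i:=h_{p^j}[\pi_l]$. Modulo products of elements of smaller degree, $b_i\equiv\pi_i/p^j\equiv lh_i$. Hence
\[\Zp[h_1,h_2,\ldots]=\Zp[b_1,b_2,\ldots].\]
A monomial involving some $b_i$ with $l>1$ vanishes on $p$-elements. The other monomials are the characters $1_Y^\Sigma$.

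For the second claim choose $Y'\ge Y$ maximal with $a_{Y'}\ne0$. It gives the only term that does not vanish at $y_{Y'}$.
\end{proof}

\begin{Prop}\label{alt}
The conclusion of Theorem~\ref{main} holds for $S_n$ and every prime. For $p\ge5$, the irreducible characters of the covering groups of $A_n$ are good.
\end{Prop}
\begin{proof}
Let $\chi\in\Irr(S_n)$ be labeled by $\lambda$, and let $w_j$ be the $p^j$-weight of $\lambda$. The hook formula gives $d(\chi)=\sum_{j\ge1}w_j$. Suppose that $\chi(y_Y)\ne0$, where $Y$ is a $p$-Young subgroup with orbit lengths $n_1,n_2,\ldots$. Apply the Murnaghan--Nakayama rule, beginning with the cycles of length at least $p^j$. It yields $w_j\ge\sum_i\lfloor n_i/p^j\rfloor$. Summing over $j$, we obtain
\begin{equation}\label{mn}
\chi(y_Y)\ne0\ \Longrightarrow\ v(|Y|)\le d(\chi).
\end{equation}
Lemma~\ref{young} now gives $\chi\in J_{d(\chi)}(S_n;S_n,1)$, and the first claim follows.

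Let $p\ge5$ and let $\chi$ be a spin character of $2.S_n$. The bar formula and Morris' recursion \cite{Olsson} prove \eqref{mn} in the same way, with bar weights. Since $\chi_P$ depends only on cycle types, Lemmas~\ref{basic}(c) and~\ref{young} apply again.

The exceptional covers have cyclic Sylow $p$-subgroups. So let $\theta\in\Irr(2.A_n)$ lie under $\chi\in\Irr(2.S_n)$. Then $\theta_P$ equals $\chi_P$ or $\chi_P/2$, unless $\chi$ has two constituents which differ at some $y_Y$. In that case the formulas of Frobenius and Schur show that the cycle lengths of $y_Y$ are distinct and $\chi(y_Y)=\pm1$. Then $Y$ has $p'$-index, and \eqref{mn} gives $\theta(1)_p=1$.
\end{proof}

\begin{Prop}\label{spor}
For $p\ge7$, the irreducible characters of the sporadic quasisimple groups are good.
\end{Prop}
\begin{proof}
We use \cite{Atlas}. By Lemma~\ref{height} we may assume that $P$ is non-abelian, $d:=d(\theta)\ge2$ and $p\mid\theta(1)$. The group $He$ is covered by the computations in \cite[Section~3]{RS}.

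For $(O'N,7)$, $(Fi_{24}',7)$, $(J_4,11)$ and $(M,13)$ we have $|P|=p^3$, so $\theta(1)_p=p$. Moreover all $p$-elements are rational. The non-linear constituents of $\theta_P$ are induced from maximal subgroups. The linear ones add up to a rational character of $E:=P/P'\cong C_p^2$ of degree divisible by $p$. Modulo the characters $1_U^E$ with $U<E$, this is a multiple of
\[p1_E=\sum_{|U|=p}1_U^E-1_1^E.\]

There remains $N=M$ with $p=7$. Here $|P|=7^6$, and the non-trivial $7$-elements form two rational classes $7A$ and $7B$. The $7$-parts of their centralizer orders are $7^4$ and $7^6$, and $|\Z(P)|=7$. Let $Q\unlhd P$ have order $7^d$. Then $|Q\cap7B|\equiv6\pmod 7$, so $v(1_Q^N(7B))=6-d$. Integrality of central characters gives $v(\theta(7B))\ge6-d$. Hence $f:=\theta-a1_Q^N$ vanishes on $7B$ for some $a\in\Zp$.

Let $\psi$ have degree $196883$. The values of $\psi-1$ on $1,7A,7B$ are $82\cdot7^4$, $49$, $0$. Integrality of $[\psi-1,1]_P$, $[f,1]_P$ and $[f,\psi-1]_P$ yields in turn
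\[v(|P\cap7A|)=2,\qquad v(f(1))\ge2,\qquad v(f(7A))\ge2.\]
There is a $7A$-pure subgroup $E\cong C_7^2$, and $v(1_E^N(7A))=2$. After subtracting a $\Zp$-multiple of $1_E^N$, we are left on $P$ with a multiple of the regular character.
\end{proof}

\section{Groups of Lie type}

We complete the proof of Theorem~\ref{qs} by induction on $|N/\Z(N)|$. By Proposition~\ref{reduction}, we may use that all irreducible characters are good in groups which involve only smaller simple groups. Our general reference is \cite{GM}. We write $\GL_n(-q)$ for the unitary group, and $\eps=\pm1$.

By Lemma~\ref{height} we may assume that the Sylow $p$-subgroups are non-abelian. This excludes the exceptional covers and the Suzuki and Ree groups. So let $N=\bN^F$, where $\bN$ is simple and simply connected in characteristic $r$, and $F$ is a Frobenius map over $\FF_q$. If $r\ne p$, then $N$ is classical, or $p=7$ and $\bN$ has type $E_7$ or $E_8$. A Sylow $p$-subgroup of $\Out(N)$ consists of field automorphisms, unless $N=\SL_n(\eps q)$ with $p\mid\gcd(n,q-\eps)$.

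The following notation applies to any connected reductive group $\bG$. Let $F=F_0^m$, where $m=p^k$ and $F_0$ is a Frobenius map over $\FF_{q_0}$. Let $A=\langle\sigma\rangle$ have order $m$ and act on $G:=\bG^F$ via $F_0$. For $0\le i\le k$ put
\[F_i:=F_0^{p^i},\qquad q_i:=q_0^{p^i},\qquad a_i:=\sigma^{p^i}.\]
Groups of $F$-fixed points are denoted by the corresponding italic letters. Let $[\ ,\ ]_{Ga}$ be the inner product on the coset $Ga$. For $f,g\in\cR(GA)$, the function $a\mapsto[f,g]_{Ga}$ lies in $\cR(A)$. By Galois conjugation, a relation $f\approx g$ need only be checked on the cosets $Ga_i$.

Shintani descent $\operatorname{Sh}_i$ is an isometry from the class functions on $Ga_i$ to those on $\bG^{F_i}$. It commutes with induction from, and restriction to, connected $F_i$-stable subgroups. Hence it commutes with the Harish-Chandra functors.

Let $r$ be good, and let $u\in\bG^{F_0}$ be unipotent with geometric class $\mathcal O_u$. Kawanaka's construction \cite{Ka85,Taylor} provides connected $F_0$-stable unipotent groups $\bU_2\unlhd\bU_1$ and a linear character $\varphi$ of $U_2$. The latter is obtained from an $F_0$-equivariant homomorphism $\bU_2\to\mathbb G_a$ and the trace to $\FF_r$. A unique $\eta\in\Irr(U_1)$ lies over $\varphi$, and $|U_1|/\eta(1)=q^{\dim\mathcal O_u/2}$. The generalized Gelfand--Graev character is $\Gamma_u:=\eta^G$. Let $\Gamma_u^{(i)}$ be its analogue for $\bG^{F_i}$. Choose an extension $\wt\eta$ of $\eta$ to $U_1A$, and put $\wt\Gamma_u:=\wt\eta^{GA}$.

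\begin{Lem}\label{gggr}
We have $\operatorname{Sh}_i(\wt\Gamma_u)=c_i\Gamma_u^{(i)}$ with $c_i\ne0$. If $\wt\eta(a_i)$ is real, then so is $c_i$.
\end{Lem}
\begin{proof}
Extend $\varphi$ to $\wt\varphi\in\Irr(U_2A)$, trivially on $A$. Then $\operatorname{Sh}_i(\wt\varphi)$ is the analogue of $\varphi$ for $F_i$. So $\operatorname{Sh}_i(\wt\varphi^{GA})$ is a positive multiple of $\Gamma_u^{(i)}$. By Gallagher's theorem, $\wt\varphi^{U_1A}=\xi\wt\eta$ for a character $\xi$ of $A$. Finally, $\xi(a_i)\wt\eta(a_i)=|\bU_1^{F_i}:\bU_2^{F_i}|$.
\end{proof}

\begin{Prop}\label{defining}
If $r=p$, then every $\theta\in\Irr(N)$ is good.
\end{Prop}
\begin{proof}
Let $D$ be Alvis--Curtis duality. We need two facts, which use that $p$ is a good prime. First, the unipotent support $\mathcal O$ of $\theta$ is the wave front set of $\pm D\theta$. It satisfies
\begin{equation}\label{wave}
p^{d(\theta)}=q^{\dim\mathcal O/2},\qquad[D\theta,\Gamma_u]=0\quad\text{if }\dim\mathcal O_u>\dim\mathcal O
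\end{equation}
(see \cite[Theorem~11.2]{Lu92}, \cite{Taylor} and \cite[Section~2.7]{GM}). Second,
\begin{equation}\label{orth}
[\Gamma_u,D\Gamma_{u'}]=\begin{cases}\pm|\C_N(u)|_{p'}&\text{if $u$ and $u'$ are conjugate in $N$},\\0&\text{otherwise}.\end{cases}
\end{equation}
This is deduced in \cite[Section~6]{DLM} from Lusztig's formula for $\Gamma_u$. By \cite[Theorem~11.13]{Taylor}, that formula holds when $p$ is acceptable and $q$ is large. We remove these two conditions.

Our prime is very good, hence acceptable, unless $\bN=\SL_n$. In that case use $\{(g,t)\in\GL_n\times\mathbb G_m:\det g=t^{n'}\}$, where $n':=n_{p'}$. This group has Lie algebra $\mathfrak{gl}_n$ and smooth center, and its cuspidal Levi subgroups have factors $A_{j-1}$ with $j\mid n'$. So $p$ is acceptable for it. Its rational points induce inner automorphisms of $N$, and therefore \eqref{orth} descends to $N$.

As for $q$, fix $u,u'$ and replace $F$ by $F^n$, where $n\equiv1$ modulo a sufficiently divisible integer. After clearing denominators, Grothendieck's trace formula writes both sides of \eqref{orth} as finite sums $\sum c_j\alpha_j^n$ with $\alpha_j\ne0$. They agree for all large $n$ in this progression, hence also for $n=1$.

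Now let $\wt\theta$ extend $\theta$ to $NA$. The usual alternating sum defines $D$ on the generalized characters of each subgroup $NA'\le NA$. It commutes with Shintani descent, so it is a self-adjoint isometry on each coset. In particular, $\pm D\wt\theta$ is an irreducible extension of $\pm D\theta$.

The $p$-elements of $Na_i$ correspond under Shintani descent to unipotent elements. Moreover, inclusion induces a bijection from the unipotent classes of $\bN^{F_i}$ to the $a_i$-stable unipotent classes of $N$. Indeed, in terms of the component group $\Omega$ of a centralizer, it is the $p^{k-i}$-th power map from $\Omega F_i$ to $\Omega F$. Since $\Omega$ is a $p'$-group, the assertion follows by coprime action.

For each $A$-orbit of unipotent classes of $N$, choose a class with stabilizer $A_u$ and a representative $u$ fixed by $A_u$. Form $\wt\Gamma_u$ on $NA_u$ and put
\[g_u(a):=\frac{[\wt\theta,D\wt\Gamma_u]_{Na}}{[\wt\Gamma_u,D\wt\Gamma_u]_{Na}}\qquad(a\in A_u).\]
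By \eqref{orth} the denominator is a unit of $\cR(A_u)$, so $g_u\in\cR(A_u)$. By \eqref{orth} for $F_i$, the $\Gamma_u^{(i)}$ form a basis of the unipotently supported class functions on $\bN^{F_i}$, orthogonal for $[\ ,D\ ]$. Expanding $\operatorname{Sh}_i(\wt\theta)$ in this basis and using Lemma~\ref{gggr}, we get
\[\wt\theta\approx\sum_u(g_u\wt\Gamma_u)^{NA}.\]
If $g_u\ne0$, then $\pm D\theta$ occurs in $\Gamma_u$, so $|U_1|/\eta(1)\le p^{d(\theta)}$ by \eqref{wave}. The character $\wt\eta$ of the $p$-group $U_1A_u$ is induced from a linear character of some $Q$. As $\eta$ is irreducible, $|Q\cap U_1|=|U_1|/\eta(1)$. Hence $\wt\theta\in J_{d(\theta)}(NA;N,1)$.
\end{proof}

From now on let $r\ne p$. Following \cite{Digne}, we view $G$ as the fixed points of $(g_1,\ldots,g_m)\mapsto(F_0g_2,\ldots,F_0g_m,F_0g_1)$ on $\bG^m$. Then $A$ acts by cyclic shifts, which are quasi-central automorphisms. All $p$-elements of $GA$ are semisimple in $\bG^m\rtimes A$.

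For an $F_0$-stable Levi subgroup $\bL$, Digne and Michel define a transitive Lusztig induction $\wt R_L^G:\ZZ\Irr(LA)\to\ZZ\Irr(GA)$, which restricts to $R_L^G$ on $G$. For $s\in\Z(\bL^*)^{F_0}$, let $\hat s$ be the associated linear character of $L$, extended trivially on $A$. Let $\St_G$ be the real extension of the Steinberg character to $GA$. It has $p'$-degree. We use the following results from \cite[Sections~2--4]{DM94} and \cite[Sections~5 and~6]{DM15}.
\begin{enumerate}[(D1)]
\item $\St_G\wt R_L^G(\psi)\approx\eps_\bG\eps_\bL(\St_L\psi)^{GA}$. The sign is the same on all cosets because $m$ is odd.
\item On $Ga_i$, the functions $\wt R_T^G(\hat s)$, for $F_i$-stable maximal tori $\bT$ and $s\in\bT^{*F_i}$, satisfy the orthogonality relations of the Deligne--Lusztig characters of $\bG^{F_i}$. The average of the $\wt R_T^G(1)$ over the Weyl group is $1$.
\item On $p$-elements, every class function on $Ga_i$ agrees with its projection to the span of these functions.
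\end{enumerate}
By the character formula, these functions are unchanged if $F_i$ takes the role of $F_0$. Only characters over $\cE(G,s)$ occur in $\wt R_T^G(\hat s)$.

Assume that $\Z(\bG)$ is connected. A $\sigma$-invariant $\chi\in\Irr(G)$ then lies in a series $\cE(G,s)$ with $s\in\bG^{*F_0}$. Put $\bH:=\C_{\bG^*}(s)$. Suppose that $\bH\le\bL^*$ for an $F_0$-stable Levi subgroup. Then $\chi=\eps_\bG\eps_\bL R_L^G(\psi)$ for a unique $\psi\in\cE(L,s)$, which is $\sigma$-invariant and has $d(\psi)=d(\chi)$. The relevant cohomology lies in a single degree \cite[Th\'eor\`eme~11.8]{BR}. So for each extension $\wt\psi$, the function $\wt\chi:=\eps_\bG\eps_\bL\wt R_L^G(\wt\psi)$ is a character extending $\chi$. By (D1),
\begin{equation}\label{levi}
\St_G\wt\chi\approx(\St_L\wt\psi)^{GA}.
\end{equation}

To deal with isolated $s$, we look for an analogue of Lemma~\ref{young}. Let $s$ be a $p'$-element, and let $\Phi_s$ and $W$ be the root system and Weyl group of $\bH$. We consider two situations.
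\begin{enumerate}[(I)]
\item Either $\bG^*=\bH$ has type $A_{n-1}$, or $\bG^*$ has type $B_n$, $C_n$ or $D_n$. In the latter case $F_0$ acts by signed permutations of the coordinates, and $\Phi_s$ consists of at most two systems of type $B$, $C$ or $D$ on complementary sets of coordinates.
\item $p=7$, $\bG$ has type $E_7$ or $E_8$, and $s$ is isolated.
\end{enumerate}
The map $F_0$ determines a coset $\cC=W\tau$ of automorphisms of $\Phi_s$, where $\tau$ has $p'$-order. The $\tau$-invariant irreducible characters of $W$ have rational extensions. These restrict to an orthonormal basis $\Irr(\cC)$ of the class functions on $\cC$. Let $\Lambda$ be its $\Zp$-span.

If $w\in\cC$ has $p'$-part $z$ and $p$-part $y$, let $\bT_{w,i}$ be dual to an $F_i$-stable maximal torus of $\bH$ of type $z^{p^i}y$. All types occur in this way. By (D2), the map
\[f\mapsto R_i(f):=\frac1{|W|}\sum_{w\in\cC}f(w)\wt R_{T_{w,i}}^G(\hat s)\]
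is an isometry from the class functions on $\cC$ into those on $Ga_i$. Note that $R_k(f)$ is an ordinary uniform function on $G$.

For $p$-regular $z\in\cC$, there is a product of symmetric groups $\Sigma_z\le\C_W(z)$ which has $p'$-index and controls the fusion of $p$-elements. In (I) it permutes the cycles of $z$ with equal length and sign in the same factor, and it has a normal $p'$-complement. In (II) it is trivial or a parabolic subgroup $S_7$.

For a $p$-Young subgroup $Y\le\Sigma_z$, let $Y_p$ be its set of $p$-elements. Define the class function $f_{z,Y}$ on $\cC$ by
\[[h,f_{z,Y}]=\frac1{|Y|}\sum_{y\in Y_p}h(zy)\qquad\text{for all class functions }h.\]
Let $\bL_{z,Y}\ge\bT_{z,0}$ be the $F_0$-stable Levi subgroup whose Weyl group is the parabolic closure of $Y$. Then $s$ is central in its dual. The $F_i$-fixed points of its adjoint quotient form a product of groups $\PGL_{p^j}(\pm q_i^l)$, one for each orbit of $Y$, including orbits of length $1$. In (I), $l$ and $\pm$ are the length and sign of the cycles concerned, with $\pm q^l=(\eps q)^l$ in type $A$.

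Call a factor \emph{inert} if $\pm q^l\not\equiv1\pmod p$. Let $X$ be the product of the inert factors for $F$, and put
\[\delta(z,Y):=v(|L_{z,Y}|/|X|).\]

\begin{Lem}\label{basis}
\begin{enumerate}[(a)]
\item Every $f\in\Lambda$ is a $\Zp$-combination of the $f_{z,Y}$, taken up to conjugacy. If $f_{z,Y}$ occurs, then $f(zy_{Y'})\ne0$ for some $p$-Young subgroup $Y'\ge Y$.
\item There is a $p$-rational $b_{z,Y}\in J_{\delta(z,Y)}(GA;G,\Z(G)_p)$ which restricts to $R_i(f_{z,Y})$ on $Ga_i$ for every $i$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The function $f_{z,Y}$ is supported on elements with $p'$-part conjugate to $z$. For $p$-elements $y\in\Sigma_z$ we have $f_{z,Y}(zy)=u(y)1_Y^{\Sigma_z}(y)$, where $u$ is the permutation character of $\C_W(z)$ on the cosets of $\Sigma_z$. On a Sylow $p$-subgroup $S$ of $\Sigma_z$, the function $y\mapsto f(zy)/u(y)$ lies in $\cR(S)$. Now apply Lemmas~\ref{basic}(c) and~\ref{young} for each $z$.

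(b) Put $\bL:=\bL_{z,Y}$. For every $i$, the classes of $F_i$-stable maximal tori of $\bL$ correspond to the classes of $Y$. Young subgroups of $Y$ correspond to $F_0$-stable Levi subgroups $\bL'\le\bL$. The characteristic function of $Y_p$ is a $\Zp$-combination of Young permutation characters of $Y$. Let $\kappa\in\cR(LA)$ be the same combination of the $\wt R_{L'}^L(1)$. By (D2),
\[\kappa=\frac1{|Y|}\sum_{y\in Y_p}\wt R^L_{T_{zy,i}}(1)\qquad\text{on }La_i.\]
So $b_{z,Y}:=\wt R_L^G(\hat s\kappa)$ has the stated restrictions. It is $p$-rational because $s$ is a $p'$-element. By (D1) and Lemma~\ref{basic}, it remains to show that $\kappa\in J_{\delta(z,Y)}(LA;L,\Z(G)_p)$.

The function $\kappa$ is inflated from the adjoint quotient, where it is a product over the factors. Let $\kappa_X\in\cR(XA)$ be the part belonging to $X$. It suffices to prove that $\kappa_X\in J_0(XA;X,1)$. Replace $Y$ by its corresponding direct factor, and write $\bT_{y,i}$ for the tori of $X$.

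For $y\in Y_p$, the group $T_{y,i}$ has $p'$-order, since the factors are inert. Thus all $p$-elements of $T_{y,i}a_i$ are conjugate to $a_i$. By (D1),
\[\St_X\kappa_X\approx\pm g\cdot1_A^{XA},\qquad\text{where }g(a_i)=\frac1{|Y|}\sum_{y\in Y_p}|\bT_{y,i}^{F_i}|^{-1}.\]
The order $|\bT_{y,i}^{F_i}|$ is a product of determinants $\det(\pm q_i^l-y)$ on reflection representations. Moreover $a_i\mapsto q_i$ is the permutation character of $A$ on $\FF_q$. So these orders are the values of a generalized character of $A\times Y$ of $p'$-degree. By Lemma~\ref{basic}(c), its inverse on $p$-elements, extended by zero, lies in $\cR(A\times Y)$. Averaging over $Y$ gives $g\in\cR(A)$, as required.
\end{proof}

Consequently, every $f\in\Lambda$ gives a $p$-rational $R(f)\in\cR(GA)$ with restrictions $R_i(f)$. The characters in $\cE(G,s)$ are linearly independent on $p$-regular elements \cite{GH}, so they are $p$-rational. A $\sigma$-invariant $\chi\in\cE(G,s)$ therefore has a unique $p$-rational extension $\wt\chi$ to $GA$ (see \cite[Theorem~6.30]{Isaacs}). By (D3),
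\begin{equation}\label{expand}
\wt\chi\approx\sum_{\phi\in\Irr(\cC)}g_\phi R(\phi),\qquad g_\phi(a):=[\wt\chi,R(\phi)]_{Ga}.
\end{equation}
Each $g_\phi$ lies in $\cR(A)$ and is rational valued. In the classical case we can determine it by comparing norms.

\begin{Lem}\label{constant}
In situation (I), the functions $g_\phi$ are constant.
\end{Lem}
\begin{proof}
Here the characters in $\cE(G,s)$ are determined by their inner products with the $\sigma$-invariant functions $R_k(f)$, so all of them are $\sigma$-invariant. For $f\in\Lambda$ put $n_\chi(a):=[R(f),\wt\chi]_{Ga}$. Since $F_0$ can be replaced by $F_i$, it suffices to show that $n_\chi(\sigma)=n_\chi(1)$ for all $\chi$ and $f$. We know that
\[n_\chi(\sigma)\equiv n_\chi(1)\pmod{p\Zp},\qquad\sum_\chi n_\chi(\sigma)^2=[f,f]=\sum_\chi n_\chi(1)^2.\]
Suppose that all these coefficients are integers and that $|n_\chi(1)|\le2$. Since $p\ge5$, the congruence gives $|n_\chi(\sigma)|>|n_\chi(1)|$ whenever $n_\chi(\sigma)\ne n_\chi(1)$. The equality of norms then proves the claim for $f$. We construct a spanning set of such $f$ by induction on the rank of $\Phi_s$. If $\Phi_s=\varnothing$, take $f=1$.

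Otherwise let $w\in\cC$, and pick a cycle of $w$ on the coordinates involved in $\Phi_s$. The roots which avoid this cycle define an $F_0$-stable Levi subgroup $\bL\ge\bT_{w,0}$. The pair $(\bL,s)$ satisfies (I), with a smaller root system and a subcoset $\cC'\ni w$. By Lusztig's multiplicity formula \cite[Theorem~4.23]{Lu84}, each element of $\Irr(\cC')$ has an integral multiple $f'$ whose uniform function on $L$ is a signed sum of the members of one family. As $w$ and $f'$ vary, the induced functions $f\in\Lambda$ span all class functions on $\cC$.

By induction, the function on $L\sigma$ attached to $f'$ is the restriction of a generalized character. Applying $\wt R_L^G$ shows the same for $R_0(f)$. Hence $n_\chi(\sigma)\in\ZZ$.

The $n_\chi(1)$ are given by Asai's formula \cite[Theorem~4.6.9]{GM} in $H$: one adds a hook or cohook of fixed length $l$ to each symbol in all possible ways, with signs. The symbols in a family share their multiset of entries. So a given symbol can arise from them only by raising one specific entry $x$ to $x+l$, and $x+l$ occurs in at most two rows. Thus $n_\chi(1)\in\{0,\pm1,\pm2\}$. In type $A$ and for degenerate symbols, the family is a singleton, and the Murnaghan--Nakayama rule gives the same bound.
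\end{proof}

Fix a regular embedding $\bN\le\bG$ compatible with $F_0$, with $\bG=\GL_n$ in type $A$.

\begin{Prop}\label{connected}
If $\chi\in\Irr(G)$ is $\sigma$-invariant, then its extensions to $GA$ lie in $J_{d(\chi)}(GA;G,\Z(G)_p)$. If $G=\GL_n(\eps q)$, $p\mid q-\eps$ and $\chi$ is unipotent, then they lie in $J_{d(\chi_N)}(GA;N,\Z(G)_p)$.
\end{Prop}
\begin{proof}
It suffices to treat one extension. If $s$ is not isolated, apply \eqref{levi} with $\bL^*=\C_{\bG^*}(\Z(\bH)^\circ)$, and use that $\psi$ is good by induction. If $s$ is isolated, then $s_p$ is central. After multiplying $\chi$ by a linear character, we are in situation (I) or (II). Let $\lambda$ be the unipotent character of $H$ corresponding to $\chi$, so that $d(\lambda)=d(\chi)$.

\textbf{Case~1:} Situation (I).\\
By Lemma~\ref{constant}, $\wt\chi\approx R(c)$, where $c\in\Lambda$ is given by $c(w)=[\chi,R_{T_{w,k}}^G(\hat s)]$. The number $\delta(z,Y)$ does not decrease when $Y$ grows. By Lemma~\ref{basis}, it is enough to show that
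\[c(zy_Y)\ne0\ \Longrightarrow\ \delta(z,Y)\le d(\chi).\]
Put $d_0:=v(|\Z(G)|)$. In type $A$, put $d_0:=0$ instead and read $\eps q$ for $q$. Let $e$ be the order of $q$ modulo $p$, and $v_0:=v(q^e-1)$. Form the product of the polynomials $x^h-1$ over the hook lengths of $\lambda$, and $x^h+1$ over its cohook lengths. Lengths are doubled if $F$ interchanges two factors of $\bH$. Let $w_j$ be the multiplicity of the cyclotomic polynomial $\Phi_{ep^j}$ in this product. The degree formulas \cite{Olsson} give
\[d(\chi)=d_0+v_0w_0+w_1+w_2+\cdots.\]
On the other hand, $\delta(z,Y)-d_0$ is the sum of
\[v(|\GL_{p^i}(\pm q^l)|)=v_0p^i+p^{i-1}+\cdots+1\]
over the non-inert factors $\PGL_{p^i}(\pm q^l)$, where the sum is $v_0$ if $i=0$.

Such a factor corresponds to a cycle of $zy_Y$ of length $lp^i$, and $\Phi_{ep^j}$ divides $x^{lp^i}\mp1$ for $0\le j\le i$. Now $w_j$ is the weight of $\lambda$ for the hooks or cohooks associated with $\Phi_{ep^j}$. Removing the hook or cohook of this cycle lowers it by at least $p^{i-j}$.

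If $c(zy_Y)\ne0$, Asai's formula (Murnaghan--Nakayama in type $A$) shows that the cycles can be removed from $\lambda$ in any prescribed order. Beginning with the non-inert ones with $i\ge j$, we obtain $w_j\ge\sum p^{i-j}$, summed over those cycles. This proves the inequality.

For the second assertion, observe that no factor is inert when $p\mid q-\eps$. So every $L=L_{z,Y}$ that occurs has $v(|L|)\le d(\chi)$. Since $LN=G$, we get $v(|L\cap N|)\le d(\chi_N)$, and (D1) applies.

\textbf{Case~2:} Situation (II).\\
By Lemma~\ref{height} and \cite{KM}, we may assume that $7\mid\chi(1)$ and that the block of $\chi$ has non-abelian defect groups. The block of $\lambda$ has isomorphic defect groups \cite{Enguehard}. By \cite{CE}, the relative Weyl group of the $e$-Harish-Chandra series of $\lambda$ has order divisible by $7$, where $e$ is the order of $q$ modulo $7$.

Thus $\Phi_s$ has a component $A_7$, $A_8$, $D_8$, $E_7$ or $E_8$, and $q\equiv\pm1\pmod7$. Moreover, $\lambda$ lies in the series of the maximal torus of type $z_0=\pm1\in\cC$. The degree polynomial of $\lambda$ is prime to $x\mp1$, and its value at $\pm1$ is, up to sign, $[\chi,R^G_{T_{z_0,k}}(\hat s)]$. It follows that $\chi(1)_7=7$ and that $7$ divides this multiplicity.

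Put $c(a,w):=\sum_\phi g_\phi(a)\phi(w)$, and let $y\in W$ have order $7$. Then
\[c(a_i,z_0y)=[\wt\chi,\wt R^G_{T_{z_0y,i}}(\hat s)]_{Ga_i}\]
is an integer congruent to $c(1,z_0)\equiv0$ modulo $7$. By (D2), its square is at most $|\C_W(y)|\le28$. So it is zero.

By \eqref{expand} and Lemma~\ref{basis}, $\wt\chi$ agrees on $7$-elements with an $\cR(A)$-combination of the $b_{z,Y}$ with $(z,Y)\ne(z_0,S_7)$. For these pairs, $L_{z,Y}$ contains no Sylow $7$-subgroup of $G$. Hence $\delta(z,Y)\le v(|G|)-1=d(\chi)$.
\end{proof}

It remains to descend from $G$ to $N$. Recall that restriction from $G$ to $N$ is multiplicity free.

\begin{Lem}\label{cent}
For every $p$-element $x\in Ga_i$ we have $\C_G(x)N/N=\C_{G/N}(a_i)$.
\end{Lem}
\begin{proof}
The element $x$ acts on $\bG$ as a Steinberg map $F'$. The power $x':=x^{m/p^i}\in G$ is semisimple, and $\C_G(x)=\C_\bG(x')^{F'}$. The map $\C_\bG(x')\to\bG/\bN$ is onto. Its kernel is connected because $\bN$ is simply connected. Apply the Lang--Steinberg theorem.
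\end{proof}

\begin{Prop}\label{coprime}
If $r\ne p$ and $p\nmid|\Z(N)|$, then every $\theta\in\Irr(N)$ is good.
\end{Prop}
\begin{proof}
We may assume that $A$ induces a Sylow $p$-subgroup of $\Out(N)_\theta$. Put $Z:=\Z(G)_p$. Then $N\times Z$ has $p'$-index in $G$. So $\Irr(G|\theta\times1_Z)$ has $p'$-size and contains a $\sigma$-invariant $\chi$. Let $\wt\chi$ extend $\chi$, and let $\wt\theta\in\Irr(NA)$ be the extension of $\theta$ under $\wt\chi$.

The $G$-orbit $\Omega$ of $\theta$ has $p'$-size. For a $p$-element $x\in NA$, the group $\C_G(x)$ is transitive on the fixed points $\Omega^x$, by Glauberman's lemma and Lemma~\ref{cent}. Hence $\wt\chi(x)=|\Omega^x|\,\wt\theta(x)$.

Proposition~\ref{connected} expresses $\wt\chi$ through subgroups $Q\ge Z$ with $|Q\cap N|\le p^{d(\chi)}/|Z|=p^{d(\theta)}$. Restrict to $NA$, and divide by the permutation character on $\Omega$ using Lemma~\ref{basic}(a).
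\end{proof}

In the last case, diagonal and field automorphisms of $p$-power order interact, and we need projective characters.

\begin{Prop}\label{typeA}
If $N=\SL_n(\eps q)$ and $p\mid q-\eps$, then every $\theta\in\Irr(N)$ is good.
\end{Prop}
\begin{proof}
\textbf{Step~1:} A projective extension of $\theta$.\\
Let $G=\GL_n(\eps q)$ and $\chi\in\Irr(G|\theta)$. By Kawanaka~\cite{Ka85}, some generalized Gelfand--Graev character $\Gamma_u$ of $N$ satisfies $[\chi_N,\Gamma_u]=1$. We may take $u$ fixed by all field automorphisms of $p$-power order. As in \cite[Section~4]{CS}, replace $\theta$ by the common constituent of $\chi_N$ and $\Gamma_u$. Let $A$ consist of those field automorphisms of $p$-power order which fix the $G$-orbit of $\theta$. Then $A$ fixes $\theta$. If $I/N$ is the Sylow $p$-subgroup of $G_\theta/N$, then $K:=IA$ induces a Sylow $p$-subgroup of $\Out(N)_\theta$.

Define $\wt\Gamma_u$ by means of the canonical extension $\wt\eta$, which is rational on $A$ (see \cite[Theorem~13.6]{Isaacs}). Let $\wt\theta$ be the extension of $\theta$ to $NA$ occurring in $\wt\Gamma_u$. Let $\theta_I$ be the extension to $I$ under $\chi$. Choose representations $\rho$ and $\rho'$ affording $\theta_I$ and $\wt\theta$ which agree on $N$. Then
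\[\Theta(ga):=\operatorname{tr}\bigl(\rho(g)\rho'(a)\bigr)\qquad(g\in I,\ a\in A)\]
is a projective character of $K$. Its factor set is $\alpha(ga,g'a')=\beta_a(g')$, where $\beta_a\in\Irr(I/N)$ is defined by $\theta_I(g)=\beta_a(g)\theta_I(aga^{-1})$.

\textbf{Step~2:} A smaller group with the same factor set.\\
The character $\chi$ is labeled by a function from $\overline\FF_r^\times$ to partitions which is invariant under $e\mapsto e^{\eps q}$. Let $E$ be its support and $n_e$ the size of the partition at $e$. Identify $\Irr(G/N)$ with the group $\mu$ of $(q-\eps)$-th roots of unity, acting on labels by translation. If $|E|=1$, we may take $\chi$ unipotent, and Proposition~\ref{connected} finishes the proof. So let $|E|>1$.

Put $\omega(e):=e^{\eps q_0}$. Consider the maps $e\mapsto\beta\omega^{-j}(e)$, with $\beta\in\mu$ and $j\in\ZZ$, which preserve the label. Modulo $\langle\omega^m\rangle$ they form an extension of $\mu_t$ by $A$, where $\mu_t\le\mu$ has order $t:=|G:G_\theta|$. After multiplying $\chi$ by a linear character of $p'$-order, those maps for which $\beta$ is a $p$-element form a Sylow $p$-subgroup $B$ of this extension.

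Each such map permutes the blocks of $\bL:=\prod_{e\in E}\GL_{n_e}$ through a block permutation matrix $w$. Let it act on $\bG$ as $wF_0^j$, where $F_0$ is the standard map, which fixes permutation matrices. By the Lang--Steinberg theorem, we can transport the action of $\omega^{-m}$ to $F$. Then $\bL$ becomes $F$-stable, and $B$ becomes a subgroup of $GA$ normalizing $\bL$. Since $\det w=\pm1$, we can arrange that the image of $B$ modulo $N$ lies in $(G/N)_2\rtimes A$. By Sylow's theorem we may therefore assume that $B\le NA$. Now
\[NB=NA,\qquad B\cap L=1,\qquad|B\cap N|=t_p,\qquad\chi=\pm R_L^G(\hat s\lambda),\]
where $\hat s$ is linear and $\lambda$ is a $B$-invariant unipotent character of $L$. By equivariance of $R_L^G$, we have $\hat s(l)=\beta_a(l)\hat s(blb^{-1})$ for $l\in L\cap I$ and $b\in B\cap Na$.

As $|B|$ is odd, $\lambda$ and the Steinberg character have unique real extensions $\wt\lambda$ and $\St_L$ to $LB$. Put
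\[M:=(L\cap I)B\le K,\qquad\Psi(lb):=\hat s(l)\wt\lambda(lb).\]
Then $\Psi$ is a projective character of $M$ with factor set $\alpha$. It is irreducible on $M\cap N$. Since $|M\cap N|=t_p|L|/|G:N|$ and $\theta(1)=\chi(1)/t$, we have $d(\Psi_{M\cap N})=d(\theta)$. Moreover $\Psi_{M\cap N}$ is good by induction. Let $\pi$ be the permutation character of $A$ on the $p'$-part of $\mu_t$. We shall prove that
\begin{equation}\label{key}
(\St_L\Psi)^K\approx\pi\St_G\Theta.
\end{equation}
The proposition then follows from Lemma~\ref{basic}, applied in the central extension of $K$ defined by $\alpha$.

\textbf{Step~3:} Reduction of \eqref{key} to ordinary characters.\\
Fix $a=a_i$, let $f$ be either side of \eqref{key}, and let $x=ga\in Ia$ be a $p$-element. For $y\in I$ we have $f(x^y)=\beta_a(y)^{-1}f(x)$. If $\beta_a$ is non-trivial on $\C_{I/N}(a)$, then $f(x)=0$ by Lemma~\ref{cent}.

Otherwise there exist $\gamma\in\Irr(I/N)$ such that $\theta_I\gamma$ is $a$-invariant. For each of them, $f_\gamma(ga):=\gamma(g)f(ga)$ is an $I$-invariant function on $Ia$. Let $f_\gamma^G$ be the induced function on $Ga$. Average $\gamma(g)^{-1}f_\gamma^G(x)$ over these $\gamma$. Only the conjugates $x^y$ with $yN\in(I/N)\C_{G/N}(a)$ survive. By Lemma~\ref{cent} these have $y\in\C_G(x)I$, so the average is a fixed positive multiple of $f(x)$. It therefore suffices to compare the functions $f_\gamma^G$.

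\textbf{Step~4:} The comparison.\\
Fix $\gamma$, and let $\mathcal X$ be the set of $a$-invariant characters in $\Irr(G|\theta_I\gamma)$. For the right side of \eqref{key}, Clifford theory gives
\begin{equation}\label{rhs}
f_\gamma^G=\pi(a)\St_G\sum_{\xi\in\mathcal X}\wt\xi,
\end{equation}
where $\wt\xi$ is the extension of $\xi$ to $G\langle a\rangle$ lying over $\wt\theta_{N\langle a\rangle}$. By the choice of $\wt\theta$, we have $[\wt\xi,\wt\Gamma_u^{GA}]_{Ga}=1$. By Shintani~\cite{Shintani} and Kawanaka~\cite{Ka77}, $\operatorname{Sh}_i(\wt\xi)$ is an irreducible character times a root of unity. Lemma~\ref{gggr} forces this root to be real. Hence $\wt\xi(a)$ is real and non-zero. As $a$ has odd order, no other extension of $\xi$ is real at $a$.

For the left side of \eqref{key}, induce first from $(L\cap I)b$ to $Lb$, for each $b\in B\cap Na$. This gives
\[f_\gamma^G=\frac1{t_p}\sum_{(b,\gamma')}\bigl(\St_L\wt\lambda\cdot\hat s\gamma'\bigr)^{G\langle a\rangle}\qquad\text{on }Ga.\]
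Here $\gamma'\in\Irr(G/N)$ extends $\gamma$, the character $\hat s\gamma'$ is $b$-invariant and extended trivially on $b$, and induction is from $L\langle b\rangle$.

For such a pair, $b$ acts on the label of $\xi:=\chi\gamma'$ as a power of $\omega$. So $b$ has the same order as $a$. By the Lang--Steinberg theorem it is $G$-conjugate to $a$, and all conjugates of $a$ in $Lb$ are $L$-conjugate to $b$. By \eqref{levi}, the summand agrees on $p$-elements with $\St_G$ times an extension of $\xi$. Its value at $a$ is real, so this extension is $\wt\xi$.

Finally, each $\xi\in\mathcal X$ equals $\chi\gamma'$ for $t$ characters $\gamma'$, which form a coset of $\mu_t$. Such a $\gamma'$ occurs in a pair precisely when its $p'$-part is $a$-invariant, and then $b$ is unique. By coprime action there are $t_p\pi(a)$ of them. We obtain \eqref{rhs} again, which proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qs}]
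By the classification, Lemma~\ref{height} and Propositions~\ref{alt}, \ref{spor}, \ref{defining}, \ref{coprime} and~\ref{typeA} cover all quasisimple groups.
\end{proof}

\end{document}
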